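\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\C}{{\bf C}}
\newcommand{\F}{{\bf F}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\ot}{\otimes}
\newcommand{\Fun}{{\rm Fun}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\proof}{\par\noindent{\bf Proof:}\quad}
\newcommand{\qed}{\kern 5pt\vrule height8pt width6.5pt depth2pt}
\newcommand{\lem}[2]{\par\medskip\noindent{\bf Lemma #1} {\it #2}}

\title{{\bf Biperfect Hopf Algebras by Hand}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
A finite group $G$ equals its commutator subgroup exactly when the
counit is the only algebra homomorphism $\C[G]\to\C$. A
finite-dimensional complex Hopf algebra $H$ with this property is
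accordingly called {\em perfect}, and it is called {\em biperfect} if
$H^*$ has the property as well.

The first biperfect Hopf algebra of dimension $>1$ was found by Etingof,
Gelaki, Guralnick and Saxl [EGGS]. It comes from a factorization of the
Mathieu group $M_{24}$ into the subgroups $PSL(2,23)$ and
$(\Z_2)^4\rtimes A_7$. Their proof uses the order and simplicity of
$M_{24}$, the maximality of $PSL(2,23)$ and of $(\Z_2)^4\rtimes A_8$
(quoted from [AT]), and a Sylow argument involving $M_{23}$. Li, Wang and
Xia [LWX] later showed that no other finite simple group gives an
example. Guralnick, Li, Wang and Xia [GLWX] found examples of dimension
$41287680$, coming from groups with a large normal $2$-subgroup. Using
classification results and {\sc Magma}, they proved that no
bicrossproduct does better.

In Section 3 we prove the theorem of [EGGS] in full, without maximal
subgroups, without $M_{23}$, and without the order or simplicity of
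$M_{24}$. We need only the definition of $M_{24}$ by its Steiner system
and the textbook description of the stabilizer of a block. It is remarked
in [EGGS], after the proof, that the second factor is the stabilizer of a
flag; we take this as its definition. The fact that $PSL(2,23)$ is
sharply transitive on flags is also known (see [H]), and we prove it
below.

In Section 4 we show that the existence of a biperfect semisimple Hopf
algebra of dimension $>1$ needs no sporadic group and no computer. It
follows from a short calculation with one matrix of square zero. This
construction appears to be new. Sections 3 and 4 are independent of each
other.

\section{Bicrossproducts}
A finite group $G$ has an {\em exact factorization} $G=G_1G_2$ if every
element is uniquely a product of an element of the subgroup $G_1$ and an
element of the subgroup $G_2$. Let $\Fun(G/G_1)$ be the algebra of
complex functions on $G/G_1$, with $G_1$ acting by
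$(a\cdot\varphi)(x)=\varphi(a^{-1}x)$. We use the bicrossproduct
construction of Kac and Takeuchi in the following form.

\begin{Theorem} {\bf [K,T,M]}\label{kt}
An exact factorization $G=G_1G_2$ determines a semisimple Hopf algebra
$H(G,G_1,G_2)$ of dimension $|G|$. Its underlying algebra is the crossed
product $\Fun(G/G_1)\rtimes G_1$, in which
$a\varphi a^{-1}=a\cdot\varphi$. Its dual is isomorphic to
$H(G,G_2,G_1)$.
\end{Theorem}

The next statement is the half of [EGGS, Theorem 2.3] that we need. We
prove it directly, without classifying the irreducible representations.

\begin{Proposition}\label{crit}
If both factors of an exact factorization $G=G_1G_2$ are perfect and self
normalizing, then $H(G,G_1,G_2)$ is biperfect.
\end{Proposition}
\proof
Let $\chi:H(G,G_1,G_2)\to\C$ be an algebra homomorphism. It equals $1$ on
the perfect group $G_1$, and on $\Fun(G/G_1)$ it is evaluation at some
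coset $gG_1$. Applying $\chi$ to $a\varphi a^{-1}=a\cdot\varphi$ shows
that every $a\in G_1$ fixes this coset. So $g$ normalizes $G_1$, and
$gG_1=G_1$. Hence there is only one $\chi$, the counit. For the dual,
exchange $G_1$ and $G_2$. \qed

\section{The Mathieu Example}
Let $X=\F_{23}\cup\{\infty\}$. The simple group $G_1:=PSL(2,23)$, of
order $24\cdot 23\cdot 11=6072$, acts $2$-transitively on $X$ by
fractional linear transformations. We quote two facts from the standard
construction of $M_{24}$ (see [CS, Chapters 10 and 11]).
\begin{enumerate}
\item[(a)] There is a $G_1$-invariant family of $8$-element subsets of
$X$, called {\em octads}, such that each $5$-element subset lies in
exactly one octad. The group $G:=M_{24}$ consists of all permutations of
$X$ preserving this family.
\item[(b)] The stabilizer in $G$ of an octad $O$ acts faithfully on
$X\setminus O$ as the affine group $E\rtimes SL(4,2)$, where
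$E\cong(\Z_2)^4$ is the group of translations. On $O$, the group $E$ acts
trivially and $SL(4,2)\cong A_8$ acts as the alternating group.
\end{enumerate}
A {\em flag} is a pair $(p,O)$, where $O$ is an octad and $p\in O$. Fix a
flag $(p,O)$, and let $G_2$ be its stabilizer in $G$.

\begin{Theorem} {\bf [EGGS, Theorem 3.1]}\label{main}
We have $G_2\cong(\Z_2)^4\rtimes A_7$, the action being the restriction
of the natural action of $SL(4,2)=A_8$. The factorization $M_{24}=G_1G_2$
holds and is exact, and each factor is perfect and self normalizing.
Consequently $H(M_{24},G_1,G_2)$ is biperfect.
\end{Theorem}
\proof
By (b), $G_2=E\rtimes A_7$, where $A_7$ is the stabilizer of $p$ in
$A_8=SL(4,2)$. Its orbits on $X$ are $\{p\}$, $O\setminus\{p\}$ and
$X\setminus O$.

\lem{1}{$G_1\cap G_2=1$ and $G=G_1G_2$.}
\proof
The stabilizer of $p$ in $G_1$ has order $23\cdot 11$, which is prime to
$|G_2|=16\cdot 7!/2$. So $G_1\cap G_2=1$, and the $G_1$-orbit of $(p,O)$
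consists of $6072$ flags. By (a), the total number of flags is
$$8\binom{24}{5}\Big/\binom{8}{5}=6072.$$
Hence $G_1$ is transitive on flags, which gives $G=G_1G_2$. \qed

\lem{2}{Both factors are perfect.}
\proof
The group $G_1$ is simple and nonabelian. A homomorphism $G_2\to\C^*$ is
trivial on $A_7$ and restricts to an $A_7$-invariant character of $E$.
The $15$ nontrivial characters of $E$ form one orbit of $SL(4,2)$, so
none of them is fixed by a subgroup of index $8$. Thus the homomorphism
is trivial on $E$ too. \qed

\lem{3}{Both factors are self normalizing.}
\proof
An element normalizing $G_2$ permutes the orbits of $G_2$ on $X$. These
have the distinct sizes $1,7,16$, so the element fixes $(p,O)$ and lies
in $G_2$.

Let $g\in G$ normalize $G_1$. After multiplying $g$ by an element of
$G_1$, we may assume that it fixes $\infty$ and $0$. The stabilizer of
$\infty$ in $G_1$ consists of the maps $x\mapsto c^2x+d$ with $c\ne0$,
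and its elements of order $23$ are translations. So $g$ conjugates
$x\mapsto x+1$ to some $x\mapsto x+a$. This says that $g(x+1)=g(x)+a$,
whence $g(x)=ax$.

If $a$ is a square, then $g\in G_1$. Otherwise $-a$ is a square modulo
$23$, so $G$ contains $x\mapsto -x$, a product of $11$ transpositions.
This is impossible: $G=G_1G_2$ is generated by perfect subgroups, so it
contains no odd permutation. \qed

\medskip
The last assertion of the theorem now follows from Proposition
\ref{crit}. \qed

\section{The Matrix Example}
Let $R\cong M_4(\F_2)$ be the ring of all additive maps
$\F_4^2\to\F_4^2$. It contains the perfect group $S:=SL(2,4)\cong A_5$.
Choose $\omega\in\F_4\setminus\F_2$, and define $s\in S$ and $t\in R$ by
$$s(u_1,u_2)=(\omega u_1,\omega^{-1}u_2),\qquad
t(u_1,u_2)=(u_1+u_1^2,0).$$
Then
\begin{equation}\label{hyp}
s-1\ \text{is invertible},\qquad t^2=0,\qquad
\{b\in S: bt=tb\}=\{1\}.
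\end{equation}
The first claim is clear. The second holds because $t$ has image
$\F_2\times0$ and kernel $\F_2\times\F_4$. If $b\in S$ commutes with $t$,
it preserves both. Preserving the image forces
$b(u_1,u_2)=(u_1+\beta u_2,u_2)$ for some $\beta\in\F_4$. Preserving the
kernel then gives $\beta\F_4\subseteq\F_2$, so $\beta=0$.

Let $S\times S$ act on the $R$-bimodule $V:=R\oplus R$ by
$(a,b)\cdot v=avb^{-1}$. Consider the left submodule $V_1$ and the right
submodule $V_2$ given by
$$V_1:=\{(x,xt):x\in R\},\qquad V_2:=\{(ty,y):y\in R\},$$
and set
$$G:=V\rtimes(S\times S),\qquad G_1:=V_1\rtimes(S\times1),\qquad
G_2:=V_2\rtimes(1\times S).$$

\begin{Theorem}\label{matrix}
These groups form an exact factorization $G=G_1G_2$ with perfect, self
normalizing factors. Hence $H(G,G_1,G_2)$ is a biperfect semisimple Hopf
algebra, of dimension $2^{32}\cdot 60^2$.
\end{Theorem}
\proof
We have $G_1\cap G_2=V_1\cap V_2$. If $(x,xt)=(ty,y)$, then
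$x=txt=t^2xt^2=0$. So $G_1\cap G_2=1$. Since
$|G_1||G_2|=|R|^2|S|^2=|G|$, we get an exact factorization.

The commutator of $(s,1)$ with $v\in V$ is $(s-1)v$. As $s-1$ is
invertible and $V_1$ is a left submodule,
\begin{equation}\label{comm}
(s-1)v\in V_1\iff v\in V_1.
\end{equation}
Thus every element of $V_1$ is a commutator in $G_1$. Since $S$ is
perfect, so is $G_1$.

Let $g$ normalize $G_1$. After multiplying $g$ by an element of
$S\times1$, we may assume that $g=v\,(1,b)$ with $v\in V$ and $b\in S$.
Then $(1,b)$ preserves $G_1\cap V=V_1$, so $V_1$ contains
$(b,bt)b^{-1}=(1,btb^{-1})$. Hence $btb^{-1}=t$, and $b=1$ by
(\ref{hyp}). The commutator of $(s,1)$ with $g=v$ lies in
$G_1\cap V=V_1$, so $g\in V_1$ by (\ref{comm}).

The same arguments apply to $G_2$ with left and right exchanged. The
commutator of $(1,s^{-1})$ with $v$ is $v(s-1)$, and if $(a,1)$ preserves
$V_2$, then $(ata^{-1},1)\in V_2$, so $a=1$. Proposition \ref{crit}
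completes the proof. \qed

\section{Concluding Questions and Remarks}
The following remarks are not needed for the proofs above.

\begin{Remark}
{\rm
\begin{enumerate}
\item Theorem \ref{matrix} uses only a finite ring $R$, a perfect group
$S$ of units, and elements $s\in S$, $t\in R$ satisfying (\ref{hyp}). We
may therefore replace $\F_4$ by $\F_q$ for any $q=2^k\ge4$, and $u+u^2$
by any nonzero additive map $\F_q\to\F_2$ vanishing at $1$. This gives
biperfect Hopf algebras of dimension $2^{8k^2}(q^3-q)^2$ for all $k\ge2$.

\item The same construction gives a nonzero finite-dimensional Lie
bialgebra which is perfect and has perfect dual, as asked for in [EGGS,
Question 4.1(3)]. Take $R=M_3(\C)$, $t=e_{12}$ and
$\fs=\mathfrak{so}_3(\C)$, and define $V,V_1,V_2$ as before. Let
$\fs\oplus\fs$ act by $(a,b)\cdot v=av-vb$. Since $t^2=0$, the Lie
algebra $\fl=V\rtimes(\fs\oplus\fs)$ is the vector space direct sum of
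$\fl_1=V_1\rtimes(\fs\oplus0)$ and $\fl_2=V_2\rtimes(0\oplus\fs)$.

Under either copy of $\fs$, the space $V$ is a sum of nontrivial simple
modules. So $\fl_i$ is perfect, and the $i$-th copy has no nonzero
invariants in $V/V_i$. If $v+(0,b)$ normalizes $\fl_1$, then $bt=tb$.
This forces $b_{21}=b_{31}=b_{23}=0$, so $b=0$, and then $v\in V_1$.
Hence $(\fl/\fl_1)^{\fl_1}=0$, and likewise $(\fl/\fl_2)^{\fl_2}=0$.

The subalgebras $\fl_i\ltimes\fl_i^\perp$ of $\fl\ltimes\fl^*$ are
complementary and isotropic for the natural invariant form. They thus
form a Manin triple, that is, a Lie bialgebra of dimension $24$ and its
dual (see [ES]). Both are perfect, because $\fl_i$ is perfect and the
space of coinvariants of $\fl_i$ in $\fl_i^\perp=(\fl/\fl_i)^*$ is dual
to $(\fl/\fl_i)^{\fl_i}=0$.
\end{enumerate}
}
\end{Remark}

\begin{Question}
{\rm The bound of [GLWX] concerns bicrossproducts only. Is there a
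biperfect Hopf algebra $H$ of another kind with $1<\dim H<41287680$?}
\end{Question}

\end{document}
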